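\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sn}{\mathsf n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
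\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp universality for Langevin-like spin glass dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Langevin-like dynamics of $N$ soft spins coupled through an asymmetric matrix with independent entries of zero mean and unit variance. Dembo, Lubetzky and Zeitouni proved that, for entries with exponential tails, the empirical law of the sample paths has the same limit as for Gaussian entries. We show that this happens if and only if the entries satisfy Lindeberg's condition, so in the i.i.d.\ case no further moment is needed. Under this condition the convergence holds in the uniform topology, and the whole averaged large deviation principle is universal at every temperature. A Berry--Esseen bound gives the optimal rate $N^{-1/2}$ under a third moment. More generally, for i.i.d.\ couplings whose row sums converge to any infinitely divisible law, we prove exponentially fast convergence to the unique solution of a self-consistent equation determined by that law. This establishes the limits, including the stable ones, in Touboul's extension of the Geman--Hwang conjecture for noisy neural networks.
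\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $N$ soft spins evolve during a time interval $[0,T]$ according to
\begin{equation}\label{eq:main}
dX^{(i)}_t=dB^{(i)}_t-U'(X^{(i)}_t)\,dt+\frac{\beta}{\sqrt N}\sum_{j=1}^N J_{ij}X^{(j)}_t\,dt\qquad(i=1,\dots,N)\,,
\end{equation}
a model that goes back to the work of \cite{HGS86,CS87} on neural networks. Here $\beta>0$, the $B^{(i)}$ are Brownian motions, and the initial states have a common law $\nu_0$ on $(-\fs,\fs)$. All of these and all $N^2$ disorder variables $J_{ij}$ are mutually independent. The potential $U\in C^2((-\fs,\fs))$ keeps the spins inside the interval; as in \cite{BG95,DLZ21}, we ensure this by assuming
\begin{equation}\label{eq:U}
\int_0^x e^{2U(t)}\int_0^t e^{-2U(s)}\,ds\,dt\to\infty\qquad\text{as }|x|\uparrow\fs\,.
\end{equation}
We are interested in the empirical measure
\[
\mu_N=\frac1N\sum_{i=1}^N\delta_{X^{(i)}}\in\cM_1(W)\,,
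\]
where $W$ is the space of continuous paths with the uniform metric and $\cM_1(W)$ carries the weak topology. We write $\P_N$ for the law of the $N$ paths, averaged over the disorder.

For standard Gaussian $J_{ij}$, Ben Arous and Guionnet \cite{BG95} and Guionnet \cite{Gui97} proved that $\mu_N$ converges to a self-consistent law $\mu_\star$, described as follows. For $h\in L^2([0,T])$, let $P_h$ be the law of one spin whose interaction term is replaced by $h_t\,dt$, and put $P=P_0$. Given $\mu\in\cM_1(W)$, let $G_\mu$ be the centered Gaussian process of covariance $\beta^2\int x_sx_t\,d\mu$, and set
\begin{equation}\label{eq:QI}
Q_\mu=\sE\,P_{G_\mu}\,,\qquad I(\mu)=H(\mu\,|\,Q_\mu)\,,
\end{equation}
with $H$ denoting relative entropy. Then $\mu_\star$ is the unique solution of $\mu=Q_\mu$. When $\beta^2\fs^2T<1$, a large deviation principle (LDP) for $\mu_N$ was also proved in \cite{BG95}. For Hopfield networks with Gaussian weights, an LDP with no restriction on $T$ appears in \cite{FMT19}.

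Dembo, Lubetzky and Zeitouni \cite{DLZ21} showed that the limit $\mu_\star$ is universal. If
\begin{equation}\label{eq:two}
\E J_{ij}=0\,,\qquad \E J_{ij}^2=1\,,
\end{equation}
and the $J_{ij}$ have a uniformly bounded exponential moment, then $\mu_N\to\mu_\star$ a.s., in the weak topology induced by the $L^2([0,T])$ distance $d_2$ between paths. Subsequent work has also assumed light tails. Faugeras and Tanr\'e \cite{FT24} treat Hopfield networks under the same moment condition. Arnese and Hu \cite{AH26} obtain rates of order $N^{-1/2}$ for Lipschitz observables, for even $U$ and symmetric initial laws; their quenched bounds assume a $T_2$ inequality for the disorder and their averaged bounds assume sub-Gaussian tails. Touboul \cite{Tou26} proves averaged convergence for nonlinear interactions with sub-Gaussian couplings, and lists heavier tails as open. See also \cite{MS02} for discrete time and \cite{DG21} for linear systems. By contrast, two moments suffice for the universality of the Sherrington--Kirkpatrick free energy \cite{CH06,Cha05}.

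Our first goal is to find the exact condition for universality of the dynamics. The laws of the $J_{ij}$ may depend on $i,j,N$. The condition turns out to be Lindeberg's:
\begin{equation}\label{eq:Lind}
\lim_{N\to\infty}\frac1{N^2}\sum_{i,j=1}^N\E\big[J_{ij}^2\,;\,|J_{ij}|>\epsilon\sqrt N\,\big]=0\qquad\text{for all }\epsilon>0\,.
\end{equation}

\begin{theorem}\label{thm:iff}
Consider \eqref{eq:main} with independent disorder satisfying \eqref{eq:two}. For every $\beta,T,\fs>0$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Lindeberg's condition \eqref{eq:Lind} holds.
\item $\mu_N\to\mu_\star$ in probability, in the weak topology induced by $d_2$.
\item $\mu_N\to\mu_\star$ a.s.\ in $\cM_1(W)$, however the systems of different sizes are coupled.
\item Under $\P_N$, the measure $\mu_N$ satisfies the LDP in $\cM_1(W)$ with speed $N$ and good rate function $I$.
\end{enumerate}
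In particular, {\rm(b)--(d)} hold for i.i.d.\ copies of any variable of zero mean and unit variance.
\end{theorem}

Under \eqref{eq:two}, condition \eqref{eq:Lind} is equivalent to $L_N\to0$, where
\[
L_N=\frac1{N^2}\sum_{i,j=1}^N\E\Big[J_{ij}^2\,\Big(1\wedge\frac{|J_{ij}|}{\sqrt N}\Big)\Big]\,.
\]
As in the Berry--Esseen theorem, this quantity controls the error.

\begin{theorem}\label{thm:rate}
There is $C=C(\beta,T,\fs)$ such that, under \eqref{eq:two}, for all $N$ and all measurable $f:W\to[-1,1]$,
\[
\big(\E_N|\mu_N(f)-\mu_\star(f)|^2\big)^{1/2}\le C\,L_N\,.
\]
\end{theorem}

With bounded third moments the bound is $O(N^{-1/2})$. This order is optimal, as one sees by taking a function of $x_0$ when $\nu_0$ is not a point mass.

Our second goal is to describe what happens outside the Gaussian class. We do so for the more general system
\begin{equation}\label{eq:gen}
dX^{(i)}_t=dB^{(i)}_t+F(X^{(i)}_t)\,dt+\sum_{j=1}^N A_{ij}\,S(X^{(j)}_t)\,dt\,,
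\end{equation}
again with independent couplings $A_{ij}$ and i.i.d.\ initial states. The drift $F$ is locally Lipschitz on an open interval $\cX\subseteq\R$, the solution at $A=0$ is assumed to stay in $\cX$, and $S$ is bounded and continuous on $\overline\cX$. Now $W=C([0,T],\overline\cX)$. This covers \eqref{eq:main}, with $A_{ij}=\beta J_{ij}/\sqrt N$, as well as the Hopfield networks of \cite{FT24,Tou26}.

Let $Z$ be a L\'evy process with $\sE e^{\ii\theta Z_1}=e^{\psi(\theta)}$ and L\'evy--Khintchine triplet $(b,\sigma^2,\Pi)$, and let
\[
\cL f=bf'(0)+\frac{\sigma^2}2f''(0)+\int\big(f(s)-f(0)-sf'(0)\one_{\{|s|\le1\}}\big)\,\Pi(ds)\,.
\]
For a real random variable $a$, put
\[
\Delta_N(a)=\sup\Big\{\big|N(\sE f(a)-f(0))-\cL f\big|\,:\,\|f\|_{C^3}:=\max_{0\le k\le3}\|f^{(k)}\|_\infty\le1\Big\}\,.
\]
Our assumption on the couplings is
\begin{equation}\label{eq:H}
\lim_{N\to\infty}\frac1{N^2}\sum_{i,j=1}^N\Delta_N(A_{ij})=0\,.
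\end{equation}
By Lemma~\ref{lem:hyp} below, it holds whenever the $A_{ij}$ are i.i.d.\ for each $N$ and $\sum_jA_{1j}$ converges in law to $Z_1$. Write $y=y(x)$ for the path $t\mapsto S(x_t)$. We now let $G_\mu$ be the random element of $L^2([0,T])$ with
\begin{equation}\label{eq:G}
\sE e^{\ii\langle h,G_\mu\rangle}=\exp\int\psi(\langle h,y\rangle)\,d\mu\,,
\end{equation}
and define $Q_\mu$ and $I$ by \eqref{eq:QI}. The Gaussian field above is the case $\psi(\theta)=-\beta^2\theta^2/2$.

\begin{theorem}\label{thm:gen}
Consider \eqref{eq:gen} with independent couplings satisfying \eqref{eq:H}.
\begin{enumerate}[\rm(a)]
\item The equation $\mu=Q_\mu$ has a unique solution $\mu_\psi$. For every neighborhood $\cO$ of $\mu_\psi$, bounded measurable $f$ and $\epsilon>0$, there is $c>0$ such that for all large $N$,
\[
\P_N(\mu_N\notin\cO)+\P_N\big(|\mu_N(f)-\mu_\psi(f)|>\epsilon\big)\le e^{-cN}\,.
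\]
\item $I$ is a good rate function, the large deviation upper bound with rate $I$ holds for all closed sets, and for every open $\cO$,
\[
\liminf_{N\to\infty}\frac1N\log\P_N(\mu_N\in\cO)\ge-\inf\{I(\mu):\mu\in\cO,\ H(\mu\,|\,P)<\infty\}\,.
\]
If $\Pi=0$, the full LDP holds with rate function $I$.
\end{enumerate}
\end{theorem}

The behavior of individual spins for a fixed disorder follows by the replica argument of \cite{BG95,Gui97}. Let $P_A^1,P_A^2$ and $P_A^{12}$ be the laws, given $A$, of $X^{(1)}$, $X^{(2)}$ and the pair.

\begin{corollary}\label{cor:quenched}
Suppose that the $A_{ij}$ are i.i.d.\ for each $N$, that $\sum_jA_{1j}\to Z_1$ in law, and that $S\not\equiv0$. Then the bounded-Lipschitz distance between $P_A^{12}$ and $P^1_A\otimes P^2_A$ tends to zero in probability, and $P_A^1$ converges in law to a random measure of mean $\mu_\psi$. This limit is deterministic if and only if $\Pi=0$ and $\sigma\int S(x_t)\,d\mu_\psi=0$ for all $t$.
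\end{corollary}

\begin{remark}\label{rem:conj}
Extending a conjecture of Geman and Hwang \cite{GH82}, Touboul \cite[\S2.1]{Tou26} predicted the limit of \eqref{eq:gen} when the row sums converge to a constant, to a Gaussian law, or to a shifted symmetric $\alpha$-stable law. The stable self-consistent equation is due to him; he proved existence of a solution and, for $\alpha\ge1$ and affine $F$, uniqueness. For i.i.d.\ couplings and positive noise, Theorem~\ref{thm:gen}(a) proves part (A) of that conjecture in all three regimes, with uniqueness for all $\alpha\in(0,2)$. Corollary~\ref{cor:quenched} settles part (B), on quenched laws. It confirms the predictions in the constant and stable regimes, and shows that the self-averaging predicted in the Gaussian regime holds exactly when the mean of $S(x_t)$ vanishes identically. Theorem~\ref{thm:gen} also covers sparse directed random graphs, for which laws of large numbers are available through local weak convergence \cite{LRW23}.
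\end{remark}

\begin{remark}\label{rem:method}
We take from \cite{BG95} the factorization over rows of the averaged Girsanov density, and from \cite{DLZ21} the idea of applying Lindeberg's replacement to each factor. In \cite{DLZ21} this is done for a time-discretized system, which is then coupled to \eqref{eq:main} using a bound on $N^{-1/2}\|J\|_{2\to2}$ and a lower bound on $U''$. For i.i.d.\ entries such a norm bound requires four moments. We work with the original system, and bound each replacement error, path by path, by a \emph{small mixture of other Girsanov densities}. The expectation of a product of such mixtures is known exactly, so the errors can be multiplied over all $N$ rows. Neither the operator norm nor $U''$ plays any role.
\end{remark}

\begin{remark}\label{rem:limits}
When $\Pi\ne0$ we do not know whether the large deviation lower bound holds at measures with $H(\mu\,|\,P)=\infty$. Our method needs both the Brownian noise and the independence of the rows, so it does not cover noiseless networks or symmetric disorder. Theorem~\ref{thm:rate} does not recover the quenched concentration bounds of \cite{AH26}.
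\end{remark}

Section~\ref{sec:main} introduces the mixtures and derives Theorem~\ref{thm:gen} and Corollary~\ref{cor:quenched} from three propositions, which are proved in Sections~\ref{sec:compare} and~\ref{sec:bounds}. In Section~\ref{sec:cavity} we estimate the effect of deleting one column of the disorder, and use this to prove Theorems~\ref{thm:iff} and~\ref{thm:rate}.

\section{Proof of Theorem~\ref{thm:gen}: mixtures of Girsanov densities}\label{sec:main}

We first verify \eqref{eq:H} in the two cases of interest.

\begin{lemma}\label{lem:hyp}
{\rm(a)} If the sum of $N$ independent copies of $a_N$ converges in law to $Z_1$, then $\Delta_N(a_N)\to0$.

{\rm(b)} Conditions \eqref{eq:two} and \eqref{eq:Lind} imply \eqref{eq:H} for $A_{ij}=\beta J_{ij}/\sqrt N$ and $\psi(\theta)=-\beta^2\theta^2/2$.
\end{lemma}

\begin{proof}
(a) Let $\tau(s)=s/(1+s^2)$. By the classical criterion for i.i.d.\ triangular arrays \cite[\S XVII.2]{Fel71}, $N\sE\tau(a_N)\to\cL\tau$, and the finite measures $\vartheta_N(ds)=N\frac{s^2}{1+s^2}\sP(a_N\in ds)$ converge weakly to $\vartheta=\sigma^2\delta_0+\frac{s^2}{1+s^2}\Pi$. With $\bar f(s)=\frac{1+s^2}{s^2}(f(s)-f(0)-f'(0)\tau(s))$, extended continuously to $s=0$,
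\[
N(\sE f(a_N)-f(0))-\cL f=(\vartheta_N-\vartheta)(\bar f)+f'(0)(N\sE\tau(a_N)-\cL\tau)\,.
\]
The functions $\bar f$ with $\|f\|_{C^3}\le1$ are uniformly bounded and equicontinuous, so the right side tends to zero uniformly in $f$.

(b) Taylor's formula gives $\Delta_N(A_{ij})\le N\E[A_{ij}^2(1\wedge|A_{ij}|)]$, so the average in \eqref{eq:H} is at most $\beta^2(1\vee\beta)L_N$.
\end{proof}

Until the end of Section~\ref{sec:bounds} we assume \eqref{eq:H}. For the sake of Corollary~\ref{cor:quenched} we allow $d\ge1$ replicas: each spin takes values in $\cX^d$, the maps $F$ and $S$ act coordinatewise, and the $d$ coordinates share the matrix $A$ but have independent noises and initial states. Thus $W$ and $L^2$ consist of $\R^d$-valued paths. The norm of $L^2$ is $\|\cdot\|$, and $\|y\|^2\le v_0:=dT\|S\|_\infty^2$. The symbols $\sE,\sP$ refer to the disorder and to auxiliary variables, with all paths held fixed. Constants $C$ never depend on $N$, on indices, or on paths.

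Let $(\cF_t)$ be the canonical filtration on $W$. Under $P$, the process $w_t=x_t-x_0-\int_0^tF(x_s)\,ds$ is a Brownian motion, and $P_h$ has the density $\exp(\int h\,dw-\frac12\|h\|^2)$. With $\|\cdot\|_\TV$ denoting the supremum over test functions bounded by $1$, Pinsker's and the Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:Ph}
\|P_h-P_{h'}\|_\TV\le\|h-h'\|\,,\qquad P_h(E)\le e^{\|h\|^2/2}P(E)^{1/2}\,.
\end{equation}
Also, for $u\in L^2$,
\begin{equation}\label{eq:cf}
P_h\big(e^{\ii\int u\,dw}\big)=e^{\ii\langle u,h\rangle-\|u\|^2/2}\,.
\end{equation}

To construct $G_\mu$, take a measurable map $r\mapsto x^{[r]}$ that carries Lebesgue measure on $[0,1]$ to $\mu$, and put $G_\mu=\int_0^1y(x^{[r]})\,dZ_r$. Since $Z$ is the sum of a drift, a square-integrable martingale and a compound Poisson process, $\int_0^1Y_r\,dZ_r$ is well defined for bounded measurable $Y:[0,1]\to L^2$. These integrals are bounded in probability over all $Y$ with $\|Y_r\|^2\le v_0$, and they converge in probability under bounded a.e.\ convergence of $Y$. Clearly \eqref{eq:G} holds. The measure $Q_\mu$ is equivalent to $P$, and we denote its density by $\Lambda_\mu$.

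By Skorokhod's representation and \eqref{eq:Ph}, the map $\mu\mapsto Q_\mu$ is continuous, so $I$ is lower semicontinuous. Also by \eqref{eq:Ph}, the family $\{Q_\mu\}$ is tight. The entropy inequality $\mu(E)\log(1+1/Q_\mu(E))\le I(\mu)+\log2$ then shows that the level sets of $I$ are tight. Hence $I$ is a good rate function.

Now let $x^1,\dots,x^N$ be the coordinates of $W^N$, let $w^i=w(x^i)$ and $y^i=y(x^i)$, and let $\E^0$ be the expectation under $P^{\otimes N}$. We also write $\mu_N=\frac1N\sum_i\delta_{x^i}$. For a bounded progressively measurable process $g$ on $W^N$, put
\[
\cE_i(g)=\exp\Big(\int_0^Tg\,dw^i-\frac12\|g\|^2\Big)\,.
\]
By Girsanov's theorem and the independence of the rows,
\begin{equation}\label{eq:density}
\frac{d\P_N}{dP^{\otimes N}}=\prod_{i=1}^N\Lambda_i\,,\qquad\Lambda_i=\sE\,\cE_i\Big(\sum_{j=1}^NA_{ij}y^j\Big)\,.
\end{equation}
An \emph{$i$-mixture} is a random variable on $W^N$ of the form
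\[
D=\int\cE_i\Big(\sum_{m=1}^Ma_mu^m\Big)\,\pi(da)\,,
\]
where $u^1,\dots,u^M$ are bounded progressively measurable processes and $\pi$ is a finite \emph{non-random} measure on $\R^M$. Its \emph{mass} is $|D|=\pi(\R^M)$. For example, $\Lambda_i$ is an $i$-mixture of mass $1$. Sums of $i$-mixtures are $i$-mixtures, as are averages of $i$-mixtures built on the same $u^m$, and the masses add.

\begin{lemma}\label{lem:product}
Let $\cS\subseteq\{1,\dots,N\}$, let $D_i$ be an $i$-mixture for each $i\in\cS$, and let $\Phi\ge0$ be a function of $(x^j)_{j\notin\cS}$. Then $\E^0[\Phi\prod_{i\in\cS}D_i]=\E^0[\Phi]\prod_{i\in\cS}|D_i|$. Consequently, for measurable $\varphi\ge0$ on $W$ and $i$-mixtures $D_1,\dots,D_N$,
\begin{equation}\label{eq:product}
\E^0\prod_{i=1}^N\big(\varphi(x^i)+D_i\big)=\prod_{i=1}^N\big(P(\varphi)+|D_i|\big)\le\Big(P(\varphi)+\frac1N\sum_{i=1}^N|D_i|\Big)^N\,.
\end{equation}
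\end{lemma}

\begin{proof}
By Tonelli's theorem we may take $D_i=\cE_i(g_i)$ with bounded $g_i$. The $w^i$, $i\in\cS$, remain independent Brownian motions when $(x^j)_{j\notin\cS}$ is added to the initial $\sigma$-field. In this filtration $\prod_{i\in\cS}\cE_i(g_i)$ is the terminal value of an exponential martingale, which proves the first claim. For \eqref{eq:product}, expand the product and use the AM--GM inequality.
\end{proof}

Set $\Delta_i=\frac1N\sum_j\Delta_N(A_{ij})$, so that $\frac1N\sum_i\Delta_i\to0$. Inequalities between functions on $W^N$ are understood $P^{\otimes N}$-a.s., and the mixtures below depend on $N$.

\begin{proposition}\label{prop:compare}
For every $\mu\in\cM_1(W)$ and $\eta>0$ there are a neighborhood $\cO$ of $\mu$, functions $r_N\ge0$ on $W$, and $i$-mixtures $D_i$, such that $\limsup_N\{P(r_N)+\frac1N\sum_i|D_i|\}\le\eta$ and, for all $i$,
\[
|\Lambda_i-\Lambda_\mu(x^i)|\le r_N(x^i)+D_i\qquad\text{on the event }\{\mu_N\in\cO\}\,.
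\]
\end{proposition}

\begin{proposition}\label{prop:unique}
The equation $\mu=Q_\mu$ has at most one solution.
\end{proposition}

\begin{proposition}\label{prop:bounds}
{\rm(a)} For every $\eta>0$ there are $K<\infty$ and $i$-mixtures $D_i$ such that $\Lambda_i\le K+D_i$ for all $i$, and $\limsup_N\frac1N\sum_i|D_i|\le\eta$.

{\rm(b)} If $\Delta_i\le\frac14$, then $1/\Lambda_i$ is bounded by an $i$-mixture of mass at most $C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
\emph{Upper bound.} Fix $\mu$ and $\eta$, and take $\cO$ from Proposition~\ref{prop:compare}. For bounded measurable $f$, apply \eqref{eq:product} to $\varphi=e^f(\Lambda_\mu+r_N)$ and the mixtures $e^{\|f\|_\infty}D_i$. By \eqref{eq:density} we get
\begin{equation}\label{eq:local}
\limsup_{N\to\infty}\frac1N\log\E_N\big[e^{N\mu_N(f)};\mu_N\in\cO\big]\le\log\big(Q_\mu(e^f)+\eta e^{\|f\|_\infty}\big)\,.
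\end{equation}
For continuous $f$, shrink $\cO$ so that $\nu(f)>\mu(f)-\eta$ on it. Since $I(\mu)$ is the supremum of $\mu(f)-\log Q_\mu(e^f)$ over bounded continuous $f$, it follows that
\[
\inf_{\cO\ni\mu}\limsup_{N\to\infty}\frac1N\log\P_N(\mu_N\in\cO)\le-I(\mu)\,.
\]
This gives the upper bound for compact sets.

To pass to closed sets we prove exponential tightness. Given $\lambda>0$, apply Proposition~\ref{prop:bounds}(a) with $\eta=e^{-\lambda}$, and choose a compact $\cK_\lambda\subset W$ with $Ke^\lambda P(\cK_\lambda^c)\le1$. We have
\[
\exp\big(\lambda\one_{\cK_\lambda^c}(x^i)\big)\Lambda_i\le Ke^\lambda\one_{\cK_\lambda^c}(x^i)+(\Lambda_i+e^\lambda D_i)\,.
\]
So \eqref{eq:product} gives $\E_N\exp(\lambda N\mu_N(\cK_\lambda^c))\le4^N$ for large $N$, and for all $N$ after enlarging $\cK_\lambda$. Therefore $\mu_N$ lies outside the compact set $\{\nu:\nu(\cK^c_{m^2})\le1/m\text{ for all }m\ge M\}$ with probability at most $\sum_{m\ge M}(4e^{-m})^N$, as required.

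\emph{Part {\rm(a)}.} The upper bound for the whole space shows that $I$ has a zero, which is unique by Proposition~\ref{prop:unique}. As $I$ is good, $\P_N(\mu_N\notin\cO)$ is exponentially small for every neighborhood $\cO$ of this zero $\mu_\psi$. For bounded measurable $f$, apply \eqref{eq:local} at $\mu=\mu_\psi$ to $\pm\theta(f-\mu_\psi(f))$, with $\theta>0$ small and $\eta=\theta^2$. The right side is then $O(\theta^2)$, and Markov's inequality completes the proof of (a).

\emph{Lower bound.} Let $\mu\in\cO$ have finite $H(\mu\,|\,P)$ and finite $I(\mu)$, and put $\varphi=d\mu/dP$. The set $\cB=\{i:\Delta_i>\frac14\}$ has size $o(N)$. Define $\Q_N$ by
\[
\frac{d\Q_N}{dP^{\otimes N}}=\prod_{i\notin\cB}\varphi(x^i)\prod_{i\in\cB}\Lambda_i\,.
\]
By Lemma~\ref{lem:product}, $\Q_N$ is a probability measure under which the $x^i$, $i\notin\cB$, are i.i.d.\ with law $\mu$. In particular $\mu_N\to\mu$ in $\Q_N$-probability. By the same lemma, for $i\notin\cB$ and every $i$-mixture $D$,
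\begin{equation}\label{eq:QD}
\Q_N\big[D/\varphi(x^i)\big]\le|D|\,.
\end{equation}
With $\Xi_i=\log(\varphi(x^i)/\Lambda_i)$ we have $\P_N(\mu_N\in\cO)\ge\Q_N[\exp(-\sum_{i\notin\cB}\Xi_i);\mu_N\in\cO]$. The variables $\Xi_i^\star=\log(\varphi/\Lambda_\mu)(x^i)$, $i\notin\cB$, are i.i.d.\ with mean $I(\mu)$. So it suffices to show that
\begin{equation}\label{eq:L1}
\frac1N\sum_{i\notin\cB}\Q_N\big[(\Xi_i-\Xi_i^\star)^+\big]\to0\,.
\end{equation}

Choose $i\notin\cB$ uniformly at random. By \eqref{eq:QD}, $\Q_N(D>\epsilon)\le\mu(\varphi>M)+M|D|/\epsilon$ for all $M$ and $\epsilon$, and the same bound holds for $r_N(x^i)$ with $P(r_N)$ in place of $|D|$. As $\eta$ is arbitrary in Proposition~\ref{prop:compare}, we deduce that $\Lambda_i-\Lambda_\mu(x^i)\to0$ in probability. Since $\Lambda_\mu>0$, also $\Xi_i-\Xi_i^\star\to0$ in probability. Next, with $D$ the mixture of Proposition~\ref{prop:bounds}(b),
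\[
\Xi_i^+\le2\log^+\varphi(x^i)+\log^+\big(D/\varphi(x^i)\big)\,.
\]
The first term has a fixed integrable law, and the second has a bounded exponential moment by \eqref{eq:QD}. Thus $(\Xi_i-\Xi^\star_i)^+$ is uniformly integrable, and \eqref{eq:L1} follows.

Finally, let $\Pi=0$. Then $G_\mu$ is Gaussian, so for small $\epsilon>0$ Jensen's inequality gives
\[
Q_\mu(\Lambda_\mu^\epsilon)=P(\Lambda_\mu^{1+\epsilon})\le\sE\exp\big(\tfrac12\epsilon(1+\epsilon)\|G_\mu\|^2\big)<\infty\,.
\]
By the entropy inequality, $I(\mu)<\infty$ implies $\mu(\log^+\Lambda_\mu)<\infty$, and hence $H(\mu\,|\,P)<\infty$. The restriction in the lower bound is therefore void.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quenched}]
Let $\mu^{(d)}$ be the limit in Theorem~\ref{thm:gen} for $d$ replicas, and write $\mu=\mu^{(1)}$. The spins are exchangeable under the averaged law, so the joint law of the first two replicated spins tends to $\mu^{(d)}\otimes\mu^{(d)}$ \cite[Proposition~2.2]{Szn91}. For bounded continuous $f_1,\dots,f_d$ this gives $\sE\prod_kP_A^1(f_k)\to\mu^{(d)}(f_1\otimes\dots\otimes f_d)$. As $\sE P_A^1\to\mu$, the random measures $P_A^1$ are tight, so they converge in law.

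Next, expand $\sE(P_A^{12}(f\otimes f')-P_A^1(f)P_A^2(f'))^2$ using four replicas. Each of the three resulting expectations evaluates $f$ on two distinct replicas of the first spin and $f'$ on two distinct replicas of the second. Each therefore tends to $\mu^{(2)}(f\otimes f)\mu^{(2)}(f'\otimes f')$, and the mean square tends to zero. Together with tightness, this proves the first claim.

The limit of $P_A^1$ is deterministic if and only if $\mu^{(2)}=\mu\otimes\mu$, that is, by uniqueness, if and only if $Q_{\mu\otimes\mu}=Q_\mu\otimes Q_\mu$. By \eqref{eq:cf} this means that the two components of $G_{\mu\otimes\mu}$ are independent. By \eqref{eq:G} and the L\'evy--Khintchine formula, independence amounts to
\[
-\sigma^2\mu(\langle h,y\rangle)\mu(\langle h',y\rangle)+\int\big(\mu(e^{\ii s\langle h,y\rangle})-1\big)\big(\mu(e^{\ii s\langle h',y\rangle})-1\big)\,\Pi(ds)=0
\]
for all $h,h'$. This holds under the stated condition. Conversely, for $h'=-h$ both terms are nonnegative, so both vanish. The first gives $\sigma\mu(y_t)=0$ for all $t$. If $\Pi\ne0$, the second gives $y\equiv0$ $\mu$-a.s. That is impossible, since $\mu$ is equivalent to $P$, and the free spin visits every open subinterval of $\cX$ with positive probability.
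\end{proof}

\section{Proof of Propositions~\ref{prop:compare} and~\ref{prop:unique}}\label{sec:compare}

Put $\ell_{\xi,v}(s)=e^{s\xi-vs^2/2}$. The effect of adding a term to the drift is given by
\begin{equation}\label{eq:shift}
\cE_i(g+su)=\cE_i(g)\,\ell_{\xi,v}(s)\qquad\text{for}\quad\xi=\xi_g(u):=\int_0^Tu\,dw^i-\langle u,g\rangle\,,\quad v=\|u\|^2\,.
\end{equation}
So a function of $(\xi,v)$ that is bounded by $\int\ell_{\xi,v}\,d\pi$ becomes, after multiplication by $\cE_i(g)$, bounded by an $i$-mixture of mass $\pi(\R)$. We use two such bounds, valid for all $m,\lambda>0$:
\begin{align}
\cosh(m\xi)&\le\tfrac12e^{m^2v_0/2}\big(\ell_{\xi,v}(m)+\ell_{\xi,v}(-m)\big)\qquad\text{if }v\le v_0\,,\label{eq:cosh}\\
|\xi|&\le\tfrac12\lambda v+\lambda^{-1}\big(\ell_{\xi,v}(\lambda)+\ell_{\xi,v}(-\lambda)\big)\,.\label{eq:abs}
\end{align}
The second follows from $z\le e^z$ at $z=\pm\lambda\xi-\lambda^2v/2$.

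For large $R$, fix a smooth $\chi=\chi_R:\R\to[0,1]$ that equals $1$ on $[-R,R]$, vanishes off $[-2R,2R]$, and has its first three derivatives bounded by $1$. For any random variable $a$,
\begin{equation}\label{eq:tail}
N\sP(|a|>2R)\le N\sE(1-\chi(a))\le\Pi(|s|>R)+\Delta_N(a)\,.
\end{equation}
The next lemma is the form of Lindeberg's replacement that we need.

\begin{lemma}\label{lem:step}
For every $\eta>0$ there are $C_\eta<\infty$ and a $C_\eta$-Lipschitz function $\Psi$ on $\R\times[0,v_0]$ with the following property. For every $N$ and every random variable $a$, there is a measure $\pi$ on $\R$ of mass at most $\eta+C_\eta\Delta_N(a)$ such that
\[
\big|N(\sE\ell_{\xi,v}(a)-1)-\Psi(\xi,v)\big|\le\int\ell_{\xi,v}\,d\pi\qquad\text{for all }(\xi,v)\in\R\times[0,v_0]\,.
\]
\end{lemma}

\begin{proof}
Choose $R$ with $\Pi(|s|>R)\le\eta/2$, and write $\ell=\ell_{\xi,v}$. By \eqref{eq:tail}, the measure $\pi_1(ds)=N(1-\chi(s))\sP(a\in ds)$ has mass at most $\eta/2+\Delta_N(a)$. With $m=2R+1$ we have $\|\chi\ell\|_{C^3}\le C\cosh(m\xi)$. Hence $\Psi_0(\xi,v):=\cL(\chi\ell)$ satisfies
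\[
\big|N(\sE\ell(a)-1)-\Psi_0(\xi,v)\big|\le\int\ell\,d\pi_1+C\Delta_N(a)\cosh(m\xi)\,.
\]
Since $|\cL f|\le C\|f\|_{C^3}$, the function $\Psi_0$ is locally Lipschitz and $|\Psi_0|\le C\cosh(m\xi)$. Let $\Psi(\xi,v)=\Psi_0((\xi\wedge K)\vee(-K),v)$. This function is Lipschitz, and
\[
|\Psi-\Psi_0|\le C\cosh(m\xi)\one_{\{|\xi|>K\}}\le2Ce^{-K}\cosh((m+1)\xi)\,,
\]
with $C$ independent of $K$. Take $K$ large and apply \eqref{eq:cosh} to both $\cosh$ terms.
\end{proof}

We abbreviate $\Psi_g(u)=\Psi(\xi_g(u),\|u\|^2)$. For $\|u\|^2,\|u'\|^2\le v_0$,
\begin{equation}\label{eq:Lip}
|\Psi_g(u)-\Psi_g(u')|\le C_\eta\big(|\xi_g(u-u')|+2\sqrt{v_0}\,\|u-u'\|\big)\,.
\end{equation}

We also need an approximation of $G_\mu$ by finite sums. For an integer $\kappa$, let $\tilde y_t=y_{kT/\kappa}$ on $[kT/\kappa,(k+1)T/\kappa)$. The process $\tilde y$ is adapted, and it lies in a space $V\subset L^2$ of step functions that has a finite orthonormal basis $e_1,\dots,e_n$. Let $a_1,a_2,\dots$ be copies of $Z_{1/N}$, let $\sn$ be Poisson of mean $N$, and let $\tilde Y_1,\tilde Y_2,\dots$ have the law of $\tilde y$ under $\mu$, all independent. Put
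\[
\Gamma_\mu=\sum_{k\le\sn}a_k\tilde Y_k\in V\,.
\]
The characteristic function of $\Gamma_\mu$ is $\exp(N\int(e^{\psi(\langle h,\tilde y\rangle)/N}-1)\,d\mu)$. So as $N\to\infty$, $\Gamma_\mu$ converges in law to $\int_0^1\tilde y(x^{[r]})\,dZ_r$, which in turn tends to $G_\mu$ in probability as $\kappa\to\infty$. By \eqref{eq:Ph},
\begin{equation}\label{eq:Gamma}
\lim_{\kappa\to\infty}\limsup_{N\to\infty}\|\sE P_{\Gamma_\mu}-Q_\mu\|_\TV=0\,.
\end{equation}
Note also that $\Delta_N(a_1)\to0$, by Lemma~\ref{lem:hyp}(a).

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Fix $\eta$, and take $\Psi$ from Lemma~\ref{lem:step}. Choose $\delta>0$ with $C_\eta(3+2\sqrt{v_0})\delta\le\eta$. Then choose $\kappa$ so that $\int\|y-\tilde y\|^2d\mu<\delta^2$ and the upper limit in \eqref{eq:Gamma} is at most $\eta$. Finally choose $\delta'>0$ with $C_\eta(3n+2\sqrt{v_0})\delta'\le\eta$. Let $\cO$ consist of those $\nu$ for which $\int\|y-\tilde y\|^2d\nu<\delta^2$ and the laws of $\tilde y$ under $\nu$ and $\mu$ are at Wasserstein-$1$ distance less than $\delta'$ in $V$. This is an open neighborhood of $\mu$.

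With $j_1,j_2,\dots$ independent and uniform on $\{1,\dots,N\}$, define
\[
\Lambda_i'=\sE\,\cE_i\Big(\sum_{k\le\sn}a_ky^{j_k}\Big)\,,\qquad\Lambda''(x^i)=\sE\,\cE_i(\Gamma_\mu)\,.
\]
Since $\Lambda''$ is the density of $\sE P_{\Gamma_\mu}$, the function $r_N=|\Lambda''-\Lambda_\mu|$ satisfies $\limsup_NP(r_N)\le\eta$. We compare $\Lambda_i$ with $\Lambda_i'$ and then $\Lambda_i'$ with $\Lambda''(x^i)$. All the intermediate quantities are $i$-mixtures built on the processes $y^j$, $\tilde y^j$ and $e_m$, so they are a.s.\ finite.

\emph{Step 1.} We have $\sum_{k\le\sn}a_ky^{j_k}=\sum_j\hat A_jy^j$, where the $\hat A_j=\sum_{k\le\sn}a_k\one_{\{j_k=j\}}$ are i.i.d. Their sum has the characteristic function $\exp(N(e^{\psi/N}-1))\to e^\psi$, so $\Delta_N(\hat A_1)\to0$. Replace $A_{ij}$ by $\hat A_j$ for one $j$ at a time. If $g$ is the sum of the other $N-1$ terms, then by \eqref{eq:shift} the $j$-th replacement changes the expectation by
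\[
\sE\big[\cE_i(g)\big(\ell_{\xi,v}(\hat A_j)-\ell_{\xi,v}(A_{ij})\big)\big]\,,\qquad\xi=\xi_g(y^j)\,,\quad v=\|y^j\|^2\,.
\]
Apply Lemma~\ref{lem:step}, conditionally on $g$, to $A_{ij}$ and to $\hat A_j$, and call the resulting measures $\pi_{ij}$ and $\hat\pi$. The $\Psi$ terms cancel, and the change is bounded in absolute value by $\frac1N\sE\int\cE_i(g+sy^j)\,(\pi_{ij}+\hat\pi)(ds)$. Summing over $j$, we bound $|\Lambda_i-\Lambda_i'|$ by an $i$-mixture of mass $2\eta+C_\eta\Delta_i+o(1)$.

\emph{Step 2.} Given $\sn$, replace $a_ky^{j_k}$ by $a_k\tilde Y_k$ for one $k$ at a time, and let $g$ be the sum of the other $\sn-1$ terms. By Lemma~\ref{lem:step} for $a=a_k$, the absolute change is at most $\frac1N\sE[\cE_i(g)R_g]$ plus an $i$-mixture of mass $\frac1N(2\eta+o(1))$, where
\[
R_g=\Big|\frac1N\sum_j\Psi_g(y^j)-\int\Psi_g(\tilde y)\,d\mu\Big|\le\frac1N\sum_j|\Psi_g(y^j)-\Psi_g(\tilde y^j)|+\Big|\int\Psi_g(\tilde y)\,d(\mu_N-\mu)\Big|\,.
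\]
Here we used that the It\^o integral of the adapted step process $\tilde y^j$ equals its pathwise integral, so that $\xi_g(u)=\sum_m\langle u,e_m\rangle\xi_g(e_m)$ holds both for $u=\tilde y^j$ and for deterministic $u\in V$.

Suppose that $\mu_N\in\cO$. By \eqref{eq:Lip} and \eqref{eq:abs} with $\lambda=1/\delta$, the first term on the right, multiplied by $\cE_i(g)$, is at most
\[
C_\eta\delta\Big[\big(\tfrac12+2\sqrt{v_0}\big)\cE_i(g)+\frac1N\sum_j\sum_\pm\cE_i\big(g\pm\delta^{-1}(y^j-\tilde y^j)\big)\Big]\,.
\]
By \eqref{eq:Lip}, the Lipschitz constant of $\Psi_g$ on $\{u\in V:\|u\|^2\le v_0\}$ is at most $C_\eta(2\sqrt{v_0}+\sum_m|\xi_g(e_m)|)$. So by \eqref{eq:abs} with $\lambda=1$, the second term, multiplied by $\cE_i(g)$, is at most
\[
C_\eta\delta'\Big[\big(\tfrac n2+2\sqrt{v_0}\big)\cE_i(g)+\sum_{m=1}^n\sum_\pm\cE_i(g\pm e_m)\Big]\,.
\]
Both displays are $i$-mixtures of mass at most $\eta$. Average over $g$, sum over $k\le\sn$, and use $\sE\sn=N$. We find that on $\{\mu_N\in\cO\}$ the difference $|\Lambda_i'-\Lambda''(x^i)|$ is bounded by an $i$-mixture of mass $4\eta+o(1)$.

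The $o(1)$ terms do not depend on $i$, so the proposition follows with $7\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\mu$ and $\nu$ be two solutions. They agree on $\cF_0$. It suffices to find $\delta>0$, independent of $t$, such that if they agree on $\cF_t$ then they agree on $\cF_{t'}$, where $t'=(t+\delta)\wedge T$. Let $\epsilon$ be the total variation norm of $\mu-\nu$ on $\cF_{t'}$, and fix an $\cF_{t'}$-measurable $f$ with $|f|\le1$. For deterministic $g,u\in L^2$ with $\|u\|^2\le v_0$, put
\[
\Theta_g(u)=N\big(\sE P_{g+a_1u}(f)-P_g(f)\big)\,.
\]
Integrating the bound of Lemma~\ref{lem:step} against $P_g$ gives $|\Theta_g(u)-P_g(f\Psi_g(u))|\le\eta+o(1)$, uniformly in $g$, $u$ and $f$. Under $P_g$ the variable $\xi_g(u)$ is centered Gaussian of variance $\|u\|^2$. So by \eqref{eq:Lip},
\[
|\Theta_g(u)-\Theta_g(u')|\le2\eta+o(1)+C_\eta(1+2\sqrt{v_0})\|u-u'\|\,.
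\]
Take $\eta=\frac18$, $u=\tilde y\one_{[0,t']}$ and $u'=\tilde y\one_{[0,t]}$, so that $\|u-u'\|^2\le v_0\delta/T$. If $\delta$ is small and $N$ is large, the right side is at most $\frac12$. Now $\Theta_g(\tilde y)=\Theta_g(u)$ is an $\cF_{t'}$-measurable function of the path, while $\Theta_g(u')$ is $\cF_t$-measurable and so has zero integral against $\mu-\nu$. Therefore $|\int\Theta_g(\tilde y)\,d(\mu-\nu)|\le\epsilon/2$ for all $g$.

Replace the terms of $\Gamma_\mu$ by those of $\Gamma_\nu$ one at a time. Each replacement changes $\sE P_\Gamma(f)$ by at most $\epsilon/(2N)$, and $\sE\sn=N$. By \eqref{eq:Gamma} we get $|\mu(f)-\nu(f)|=|Q_\mu(f)-Q_\nu(f)|\le\epsilon/2$. Taking the supremum over $f$ shows that $\epsilon=0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:bounds}}\label{sec:bounds}

If $\Delta_i>\frac14$, then in part (a) we take $D_i=\Lambda_i$, whose mass is $1\le4\Delta_i$. From now on fix a row with $\Delta_i\le\frac14$. For large $R$, let
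\[
a_j=A_{ij}\,\chi_R(A_{ij}/2)\,,\qquad c_j=|\sE a_j|+\sE a_j^2\,,\qquad g=\sum_ja_jy^j\,.
\]
Then $|a_j|\le4R$. Both $a_j$ and $a_j^2$ are smooth compactly supported functions of $A_{ij}$ that vanish at $0$, so $c_j\le C(1+\Delta_N(A_{ij}))/N$ and $\sum_jc_j\le C$, with $C$ depending on $R$. On the event $E=\{\max_j|A_{ij}|\le2R\}$ we have $a_j=A_{ij}$ for all $j$, and by \eqref{eq:tail},
\begin{equation}\label{eq:Ec}
\sP(E^c)\le\sum_j\sP(|A_{ij}|>2R)\le\Pi(|s|>R)+\Delta_i\,.
\end{equation}

For part (a), choose $R$ with $\Pi(|s|>R)\le\eta/2$. Then $\Lambda_i$ is at most $\bar\Lambda:=\sE\,\cE_i(g)$ plus an $i$-mixture of mass $\sP(E^c)\le\eta/2+\Delta_i$. We shall show that
\begin{equation}\label{eq:LlogL}
\bar\Lambda\log\bar\Lambda\le D'\qquad\text{for an $i$-mixture $D'$ with }|D'|\le C\,.
\end{equation}
This implies $\bar\Lambda\le K+D'/\log K$ for every $K>1$, and (a) follows by taking $K$ large.

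Since $\log\cE_i(g)-\|g\|^2=\log(\cE_i(2g)/\cE_i(g))\le\cE_i(2g)/\cE_i(g)$, Jensen's inequality gives
\[
\bar\Lambda\log\bar\Lambda\le\sE\,\cE_i(2g)+\sE\big[\|g\|^2\cE_i(g)\big]\le\sE\,\cE_i(2g)+v_0\sum_{j,k}\big|\sE[a_ja_k\cE_i(g)]\big|\,.
\]
The first term is an $i$-mixture of mass $1$, and the term of the sum with $j=k$ is an $i$-mixture of mass at most $c_j$. For $j\ne k$, let $g'=g-a_jy^j-a_ky^k$ and $f(s,s')=\cE_i(g'+sy^j+s'y^k)$. Every smooth function $\phi$ satisfies $|\sE[a_j\phi(a_j)]|\le c_j\max_{[-4R,4R]}(|\phi|\vee|\phi'|)$. Applying this in each variable, conditionally on $g'$, we get
\[
\big|\sE[a_ja_kf(a_j,a_k)\,|\,g']\big|\le c_jc_k\max_{[-4R,4R]^2}\big(|f|\vee|\partial_1f|\vee|\partial_2f|\vee|\partial_1\partial_2f|\big)\,.
\]
Now $f(s,s')=\cE_i(g')\exp(s\xi+s'\xi'-\frac12\|sy^j+s'y^k\|^2)$, with $\xi=\xi_{g'}(y^j)$ and $\xi'=\xi_{g'}(y^k)$. So with $m=4R+1$, the maximum is at most
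\[
C\,\cE_i(g')\,e^{m(|\xi|+|\xi'|)}\le C'\sum_{\pm,\pm}f(\pm m,\pm m)\,.
\]
Thus the $(j,k)$ term is bounded by an $i$-mixture of mass $Cc_jc_k$. Summing over $j$ and $k$ proves \eqref{eq:LlogL}.

For part (b), choose $R$ with $\Pi(|s|>R)\le\frac14$, so that $\sP(E)\ge\frac12$ by \eqref{eq:Ec}. Conditionally on $E$ the $A_{ij}$ remain independent, and
\[
\sum_j\big(|\sE[A_{ij}\,|\,E]|+\sE[A_{ij}^2\,|\,E]\big)\le C\sum_j\big(c_j+\sP(|A_{ij}|>2R)\big)\le C\,.
\]
Hence $\bar g=\sE[g\,|\,E]$ satisfies $\|\bar g\|^2\le\sE[\|g\|^2\,|\,E]\le C$. By Jensen's inequality $\Lambda_i\ge\frac12\exp(\int\bar g\,dw^i-C)$, and so $1/\Lambda_i\le C\,\cE_i(-\bar g)$.\qed

\section{Proof of Theorems~\ref{thm:iff} and~\ref{thm:rate}: deleting a column}\label{sec:cavity}

In this section $d=1$, and \eqref{eq:H} is no longer assumed. We use a version of the cavity method \cite{MPV87}. Let $\P^{(i)}_N$ and $\Lambda_k^{(i)}$ be the analogues of $\P_N$ and $\Lambda_k$ when the $i$-th column of $A$ is replaced by zero. For $k\ne i$ the factor $\Lambda_k^{(i)}$ does not involve $x^i$. So under $\P_N^{(i)}$,
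\begin{equation}\label{eq:cond}
\text{the law of $x^i$ given $(x^j)_{j\ne i}$ is }\ \sE P_g\,,\qquad\text{where }g=\sum_{j\ne i}A_{ij}y^j\,.
\end{equation}
For fixed disorder, deleting a column typically has an entropy cost of order one. After averaging over the disorder the cost is much smaller.

\begin{lemma}\label{lem:cavity}
Let $A$ have independent entries, and suppose that its $i$-th column satisfies $|A_{ki}|\le R$ and $|\sE A_{ki}|+\sE A_{ki}^2\le R/N$ for all $k$. Then $H(\P_N^{(i)}\,|\,\P_N)\le C/N$, where $C$ depends only on $R$ and $v_0$.
\end{lemma}

\begin{proof}
Put $1+\rho_k=\Lambda_k/\Lambda_k^{(i)}$. By Lemma~\ref{lem:product}, $\E_N^{(i)}\rho_k=0$, and therefore
\[
H(\P_N^{(i)}\,|\,\P_N)=\sum_k\E_N^{(i)}\big[\rho_k-\log(1+\rho_k)\big]\,.
\]
Fix $k$, and let $\langle\cdot\rangle$ be the average over $g=\sum_{j\ne i}A_{kj}y^j$ with the weight $\cE_k(g)/\Lambda_k^{(i)}$. By \eqref{eq:shift} for row $k$, we have $1+\rho_k=\langle\sE\ell_{\xi,v}(A_{ki})\rangle$ with $\xi=\xi_g(y^i)$ and $v=\|y^i\|^2$. Let $m=R+1$. Taylor's formula and Jensen's inequality give, respectively,
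\[
|\rho_k|\le\frac CN\langle\cosh(m\xi)\rangle\,,\qquad\log(1+\rho_k)\ge\langle\xi\rangle\sE A_{ki}-\frac{v_0}2\sE A_{ki}^2\ge-\frac CN\langle\cosh(m\xi)\rangle\,.
\]
Now $\rho-\log(1+\rho)$ is at most $\frac12\rho^2$ for $\rho\ge0$, and at most $\frac12\log^2(1+\rho)$ for $\rho<0$. Hence $\rho_k-\log(1+\rho_k)\le CN^{-2}\langle\cosh(2m\xi)\rangle$. By \eqref{eq:cosh}, $\Lambda_k^{(i)}\langle\cosh(2m\xi)\rangle$ is bounded by a $k$-mixture of mass $C$, so $\E_N^{(i)}\langle\cosh(2m\xi)\rangle\le C$ by Lemma~\ref{lem:product}. Summing over $k$ completes the proof.
\end{proof}

We now return to \eqref{eq:main} under \eqref{eq:two}, so that $y=x$, $A_{ij}=\beta J_{ij}/\sqrt N$ and $\psi(\theta)=-\beta^2\theta^2/2$.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Lemma~\ref{lem:hyp}(b) and Theorem~\ref{thm:gen} show that (a) implies (d). Since $\mu_\star$ is the only zero of $I$, (d) implies (c) by the Borel--Cantelli lemma, and (c) implies (b). We assume (b) and prove (a), following the pattern of Feller's converse to the central limit theorem.

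The event $\{\max_k|A_{ki}|\le R\}$ has probability at least $1-\beta^2/R^2$. If $R\ge1+4\beta^2$, then conditionally on this event the $i$-th column satisfies the hypothesis of Lemma~\ref{lem:cavity}. By Pinsker's inequality, letting $N\to\infty$ and then $R\to\infty$,
\begin{equation}\label{eq:TV}
\max_i\|\P_N-\P_N^{(i)}\|_\TV\to0\,.
\end{equation}
In \eqref{eq:cond} we have $\sE\|g\|^2\le\beta^2v_0$. So by \eqref{eq:Ph} and \eqref{eq:TV}, the mean measures $\E_N\mu_N$ are tight on $W$, and by (b) they converge to $\mu_\star$ in $\cM_1(W)$.

Fix $t\le T$, and let $z(t)=\int_0^tx_s\,ds$, $z_j=\int_0^tx^j_s\,ds$ and $\gamma=\beta^2\mu_\star(z(t)^2)$. The functional $w_t$ is continuous at $\mu_\star$-a.e.\ path, and by \eqref{eq:cf} its law under $\mu_\star$ is $N(0,t+\gamma)$. Let $\phi_{ij}$ be the characteristic function of $A_{ij}$, and note that $|\phi_{ij}(\theta z_j)-1|\le C\theta^2/N$. Computing the limit of $\E_N\mu_N(e^{\ii\theta w_t})$ by means of \eqref{eq:TV}, \eqref{eq:cond} and \eqref{eq:cf}, we obtain
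\[
\frac1N\sum_i\E_N\prod_j\phi_{ij}(\theta z_j)\to e^{-\gamma\theta^2/2}\qquad\text{for all }\theta\in\R\,.
\]
Up to an error $O(1/N)$, the product equals
\[
\exp\sum_j(\phi_{ij}(\theta z_j)-1)=\exp\int\frac{e^{\ii\theta s}-1-\ii\theta s}{s^2}\,K_i(ds)\,,\qquad K_i(\cdot)=\sum_j\sE\big[A_{ij}^2z_j^2\,;\,A_{ij}z_j\in\cdot\,\big]\,.
\]
The total mass of $K_i$ is $\beta^2\mu_N(z(t)^2)$, which is bounded and tends to $\gamma$ in probability. Choose $i$ uniformly at random, and let $K$ be a subsequential limit in law of $K_i$, viewed as a random measure on $[-\infty,\infty]$. Then $K$ has total mass $\gamma$. The integrand above is continuous and vanishes at $\pm\infty$, so
\[
\E\exp\int_\R\frac{e^{\ii\theta s}-1-\ii\theta s}{s^2}\,K(ds)=e^{-\gamma\theta^2/2}\,.
\]
Given $K$, the exponential is the characteristic function of a centered infinitely divisible law, with variance $K(\R)$ and fourth moment $3K(\R)^2+\int_\R s^2K(ds)\in[0,\infty]$. The mixture of these laws is $N(0,\gamma)$. Comparing second moments gives $K(\R)=\gamma$ a.s., and comparing fourth moments then gives $K=\gamma\delta_0$ a.s.

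It follows that $\frac1N\sum_i\E_NK_i(|s|\ge\epsilon')\to0$ for every $\epsilon'>0$. Fix $\epsilon>0$, and put $m_j=\frac1N\sum_i\E[J_{ij}^2;|J_{ij}|>\epsilon\sqrt N]\le1$. Taking $\epsilon'=\beta\epsilon c$, we deduce that for all $t$ and all $c>0$,
\[
\frac1N\sum_jm_j\,\P_N\Big(\Big|\int_0^tx^j_s\,ds\Big|>c\Big)\to0\,.
\]
Since $\mu_\star\ll P$, $\mu_\star$-a.e.\ path is not identically zero. So for any $\eta>0$ there are $c>0$ and times $t_1,\dots,t_l$ such that the closed set $\{\max_k|z(t_k)|\le c\}$ has $\mu_\star$-measure less than $\eta$. Consequently $\limsup_N\frac1N\sum_jm_j\le\eta$, which proves \eqref{eq:Lind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Since $\E[J_{ij}^2;|J_{ij}|>\frac12]\ge\frac34$, we have $L_N\ge\frac38N^{-1/2}$. In particular we may assume that $N\ge2\beta^2$. Let $\lambda_{ij}=\sE[A_{ij}^2(1\wedge|A_{ij}|)]\le\beta^2/N$, so that $\frac1N\sum_{i,j}\lambda_{ij}\le CL_N$.

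Call an entry \emph{large} if $|A_{ij}|>1$, which has probability at most $\lambda_{ij}\le\frac12$. Call an index \emph{bad} if its row or column contains a large entry, and let $q$ be the fraction of bad indices. The number of large entries is a sum of independent Bernoulli variables, so
\begin{equation}\label{eq:bad}
\E q^2\le C(L_N^2+L_N/N)\le CL_N^2\,.
\end{equation}
Until the last line of the proof, we condition on the positions of the large entries. The entries remain independent, and those that are not large now satisfy
\begin{equation}\label{eq:small}
|A_{ij}|\le1\,,\qquad|\sE A_{ij}|+|\sE A_{ij}^2-\beta^2/N|+\sE|A_{ij}|^3\le C\lambda_{ij}\,.
\end{equation}
Write $\|\cdot\|_2$ for the norm in $L^2(\P_N)$, and define the nondecreasing function
\[
e(t)=\sup\big\{\|\mu_N(f)-\mu_\star(f)\|_2\,:\,f\text{ is $\cF_t$-measurable},\ |f|\le1\big\}\le2\,.
\]
Fix such an $f$, and let $\bar f=f-\mu_\star(f)$ and $M=\mu_N(\bar f)$. Then $\E_NM^2=\frac1N\sum_i\E_N[\bar f(x^i)M]$, and the bad indices contribute at most $2q\,e(t)$.

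Suppose that $i$ is not bad. By Lemma~\ref{lem:cavity}, the Hellinger distance between $\P_N$ and $\P_N^{(i)}$ is at most $CN^{-1/2}$. Hence for every bounded $\Phi$,
\begin{equation}\label{eq:Hell}
\|\Phi\|_{L^2(\P^{(i)}_N)}\le\|\Phi\|_2+\frac{C\|\Phi\|_\infty}{\sqrt N}\,,\qquad|\E_N\Phi-\E_N^{(i)}\Phi|\le\frac C{\sqrt N}\Big(\|\Phi\|_2+\frac{\|\Phi\|_\infty}{\sqrt N}\Big)\,.
\end{equation}
Let $\Upsilon(h)=P_h(f)$, and let $M'=M-\bar f(x^i)/N$, which does not depend on $x^i$. By \eqref{eq:Hell}, \eqref{eq:cond} and $\mu_\star=Q_{\mu_\star}$,
\begin{equation}\label{eq:cov}
\E_N[\bar f(x^i)M]\le\E_N^{(i)}\Big[M'\Big(\sE\Upsilon\Big(\sum_{j\ne i}A_{ij}x^j\Big)-\sE\Upsilon(G_{\mu_\star})\Big)\Big]+\frac C{\sqrt N}\Big(e(t)+\frac1{\sqrt N}\Big)\,.
\end{equation}

The function $\Upsilon$ depends only on $h|_{[0,t]}$. By \eqref{eq:shift}, its $k$-th derivative at $h$, evaluated on a symmetric kernel, is the $P_h$-expectation of $f$ times the $k$-fold Wiener integral of that kernel against the Brownian motion $w-\int_0^\cdot h$. So this derivative has Hilbert--Schmidt norm at most $\sqrt{k!}$. Replace the $A_{ij}$, $j\ne i$, one at a time by independent $N(0,\beta^2/N)$ variables, and add such a term for $j=i$. The sum then has the law of $G_{\mu_N}$. By Taylor's formula and \eqref{eq:small}, the total error is at most $C(\sum_j\lambda_{ij}+N^{-1/2})$. Next, Gaussian interpolation and the bound on the second derivative give
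\[
|\sE\Upsilon(G_{\mu_N})-\sE\Upsilon(G_{\mu_\star})|\le C\mathcal D\,,\qquad\mathcal D^2=\int_0^t\!\!\int_0^t\big((\mu_N-\mu_\star)(x_sx_{s'})\big)^2\,ds\,ds'\,.
\]
The variable $\mathcal D$ is bounded, and $\|\mathcal D\|_2^2\le C\int_0^te(s)^2ds$ by the definition of $e$.

Insert these bounds in \eqref{eq:cov}, and apply the Cauchy--Schwarz inequality and \eqref{eq:Hell}. Averaging over $i$, taking the supremum over $f$ and using $N^{-1/2}\le CL_N$, we get
\[
e(t)^2\le C\big(e(t)+L_N\big)\Big(q+L_N+\Big(\int_0^te(s)^2ds\Big)^{1/2}\Big)\,.
\]
Thus $e(t)^2\le C(q^2+L_N^2)+C\int_0^te(s)^2ds$, and Gronwall's lemma yields $e(T)^2\le C(q^2+L_N^2)$. The theorem follows from \eqref{eq:bad} upon averaging over the positions of the large entries.
\end{proof}

\end{document}
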